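\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}

\begin{document}
\title{Positivity of cotangent bundles of towers of curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety. The positivity of its cotangent bundle $\Omega_X$ is measured by the class $\xi_X$ of the tautological line bundle $\sO_{\PP(\Omega_X)}(1)$. For a product of two curves this class is never ample, because a tangent vector to one factor gives a constant vector field along the other. Schneider showed that the situation changes when the fibers move in moduli.

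\begin{thm}\textup{\cite{Schneider}}\label{A}
A projective surface with a smooth morphism onto a curve has ample cotangent bundle, provided that the Kodaira--Spencer map vanishes nowhere.
\end{thm}

Jabbusch passed to arbitrary dimension and allowed the Kodaira--Spencer maps to degenerate. The terms in her theorem, including the dense open set $U_n$, are defined in Section \ref{defs}.

\begin{thm}\textup{\cite[Theorem 1.2]{J}}\label{B}
Let $n\geq 2$, and consider smooth morphisms
\[ X^n \xrightarrow{\ f_n\ } X^{n-1} \xrightarrow{\ f_{n-1}\ } \cdots \xrightarrow{\ f_3\ } X^2 \xrightarrow{\ f_2\ } X^1 \]
of smooth complex projective varieties, with $\dim X^i=i$ and $\Var(f_i)=i-1$. Then $\Omega_{X^n}$ is nef, it is quasi-ample with respect to $U_n$, and $\sO_{\PP(\Omega_{X^n})}(1)$ is big.
\end{thm}

In this paper we obtain all three assertions from one numerical statement: for every subvariety $Z\subseteq \PP(\Omega_{X^n})$, the number $\xi_{X^n}^{\dim Z}\cdot Z$ is non-negative, and it is positive if $Z$ has a point over $U_n$. This statement passes directly from the base $Y$ of a family of curves to the total space $X$. After one blow-up, the differential of the family maps $\PP(\Omega_X)$ to $\PP(\Omega_Y)$ with ruled surfaces as fibers. The degree of $Z$ is then at least the degree of its image times the degree of its general fiber (Theorem \ref{step}).

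The proof in \cite{J} uses the positivity theorems of Viehweg, Koll\'ar and Viehweg--Zuo for direct images of pluricanonical sheaves. For quasi-ampleness it also uses Gieseker's theorem on non-split extensions and a comparison with the towers lying over the points of $X^1$. For bigness it runs a separate induction on Schur polynomials, based on the Fulton--Lazarsfeld inequalities. The argument below replaces these steps by two short lemmas and one inequality, and it needs positivity theory only for line bundles. It also yields more, namely that $\Omega_{X^n}$ is big in the sense of Viehweg (Section \ref{further}). We do not discuss the logarithmic variant in \cite[Section 2.2]{J}.

The closest later work concerns families whose Kodaira--Spencer map is injective everywhere. For these, To and Yeung \cite[Theorem 1 and Remark 1]{TY} obtain a K\"ahler metric of negative bisectional curvature from the Weil--Petersson metric on the Teichm\"uller space of pointed curves. Wan \cite[Corollary 1.4]{Wan} builds such a metric from one on the base, by combining Schumacher's theorem \cite{Schumacher} with estimates for the full curvature tensor. Either result shows that $\Omega_{X^n}$ is ample when $U_n=X^n$.

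The two lemmas just mentioned are known, and we prove them here so that no work is left in the references. Lemma \ref{relative} goes back to Arakelov \cite{Arakelov} when the base is a curve. The proof we give is the computation of Wolpert \cite{Wolpert} and Schumacher \cite{Schumacher}, which takes a few lines for one-dimensional fibers. Lemma \ref{ruled} is a rank two case of Gieseker's theorem \cite[Proposition 2.2]{Gieseker}, proved by the classical averaging argument. Our contribution is the inductive step, Theorem \ref{step}, which shows that these two special facts suffice in every dimension.

\subsection{Definitions and Background}\label{defs}

Varieties are irreducible and defined over $\C$, and subvarieties are closed. We identify $\PP(\Omega_X)$ with the variety of lines in the tangent spaces of $X$, so that $\sO(-1)$ is the universal line, and we write $\pi:\PP(\Omega_X)\to X$ for the projection. A vector bundle is \emph{nef} or \emph{ample} when its tautological line bundle is. Following \cite{J}, we call $\Omega_X$ \emph{quasi-ample with respect to} an open set $U$ if $\gamma^*\Omega_X$ is ample whenever $\gamma:C\to X$ is a non-constant map from a smooth projective curve whose image meets $U$.

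We use the following textbook facts about line bundles on a projective variety $P$, found in \cite[1.2.23, 1.4.16, 2.2.16, 4.2.1]{L}.
\begin{enumerate}
\item[(a)] (Nakai--Moishezon) $L$ is ample if and only if $L^{\dim Z}\cdot Z>0$ for all subvarieties $Z\subseteq P$.
\item[(b)] (Kleiman) If $L_1,\dots,L_d$ are nef and $Z$ is an effective $d$-cycle, then $L_1\cdots L_d\cdot Z\geq 0$.
\item[(c)] A nef line bundle $L$ with $L^{\dim P}>0$ is big.
\item[(d)] (Kodaira) If $P$ is a smooth surface and $L$ is ample, then $H^1(P,L^{-1})=0$.
\end{enumerate}

\begin{definition}\label{positive}
A line bundle $L$ on $P$ is \emph{positive over} an open set $U\subseteq P$ if it is nef and $L^{\dim Z}\cdot Z>0$ for every subvariety $Z$ meeting $U$. We say that $\Omega_X$ is \emph{positive over} $U\subseteq X$ if $\xi_X$ is positive over $\pi^{-1}(U)$.
\end{definition}

\begin{Ex}\label{form}
Suppose $P$ is smooth and $c_1(L)$ is represented by a smooth $(1,1)$-form $\theta\geq 0$ which is positive definite on $U$. Then $L$ is positive over $U$, because $L^{\dim Z}\cdot Z=\int_Z\theta^{\dim Z}$.
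\end{Ex}

By a \emph{family of curves} we mean a smooth morphism $f:X\to Y$ of smooth projective varieties with one-dimensional fibers. The fibers are taken to be connected, as they are in the definition of variation. For a fiber $F=f^{-1}(y)$, the \emph{Kodaira--Spencer map} $\rho:T_{Y,y}\to H^1(F,T_F)$ is the coboundary map of
\[ 0\to T_F\to T_X|_F\xrightarrow{\ df\ } T_{Y,y}\otimes\sO_F\to 0. \]
Thus $\rho(v)=0$ exactly when $v$ has a \emph{holomorphic lift}, that is, a section $w\in H^0(F,T_X|_F)$ with $df(w)=v$. Let $B_f\subseteq Y$ be the closed set where $\rho$ is not injective. The \emph{variation} $\Var(f)$ is the dimension of the image of $Y$ in the moduli space of curves. Since $\rho$ is the differential of the local classifying map, $\Var(f)$ is also the generic rank of $\rho$. So $\Var(f)=\dim Y$ means that $B_f\neq Y$. For a tower as in Theorem \ref{B}, the open sets
\[ U_1:=X^1,\qquad U_i:=f_i^{-1}(U_{i-1}-B_{f_i}) \quad (2\leq i\leq n) \]
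are therefore dense. These are the open sets used in \cite{J}.

Finally, we need two classical facts from analysis.
\begin{enumerate}
\item[(e)] A compact Riemann surface of genus at least two has a unique metric $e^{\varphi}|dz|^2$ with $\varphi_{z\bar z}=e^{\varphi}$, its hyperbolic metric. In a family this metric depends smoothly on the parameters \cite{AB}.
\item[(f)] (Strong maximum principle \cite[Theorem 3.5]{GT}) Let $\Delta=e^{-\varphi}\partial_z\partial_{\bar z}$. A smooth function $c\geq 0$ on such a surface with $\Delta c\leq c$ is either everywhere positive or identically zero.
\end{enumerate}

\section{Positivity in Families of Curves}

\subsection{A Single Smooth Family}

Throughout this subsection $f:X\to Y$ is a family of curves of genus $g\geq 2$. We begin with the vertical directions.

\begin{lemma}\label{relative}
The line bundle $\omega_{X/Y}$ is positive over $f^{-1}(Y-B_f)$.
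\end{lemma}

\begin{proof}
The hyperbolic metrics $e^\varphi|dz|^2$ of the fibers form a smooth metric on $T_{X/Y}$, so $\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\varphi$ is a global form representing $c_1(\omega_{X/Y})$. By (\ref{form}), it is enough to show that the Levi form $H$ of $\varphi$ is semipositive, and definite over $Y-B_f$. On vertical vectors we have $H(\partial_z,\partial_z)=e^\varphi>0$.

Fix $0\neq v\in T_{Y,y}$, put $F=f^{-1}(y)$, and restrict the family to a disc through $y$ with a coordinate $t$ such that $\partial_t=v$ at $y$. Write $b=\varphi_{t\bar z}$. Along $F$, the unique lift of $v$ that is $H$-orthogonal to $T_F$, and the value of $H$ on it, are
\[ w=\partial_t-e^{-\varphi}b\,\partial_z, \qquad c=H(w,w)=\varphi_{t\bar t}-e^{-\varphi}|b|^2. \]
Both are smooth and globally defined on $F$. Any tangent vector mapping to $v$ has the form $w+\lambda\partial_z$, and $H$ takes the value $c+|\lambda|^2e^\varphi$ on it. So we must show that $c\geq 0$, and that $c>0$ if $\rho(v)\neq 0$.

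Given a point of $F$, make a quadratic change of $z$ so that $\varphi=\varphi_z=0$ there. From $\varphi_{z\bar z}=e^\varphi$ and its derivatives we get, at that point,
\[ (e^{-\varphi})_{z\bar z}=-1,\qquad b_z=\varphi_t,\qquad b_{z\bar z}=b,\qquad (\varphi_{t\bar t})_{z\bar z}=\varphi_{t\bar t}+|\varphi_t|^2, \]
and hence
\[ c_{z\bar z}=\bigl(\varphi_{t\bar t}+|\varphi_t|^2\bigr)-\bigl(-|b|^2+2|b|^2+|\varphi_t|^2+|b_{\bar z}|^2\bigr)=c-|b_{\bar z}|^2. \]
In invariant terms, $c=\Delta c+|\bar\partial w|^2$ on $F$. Evaluating at a minimum of $c$ shows that $c\geq 0$. If $c$ has a zero, then $c\equiv 0$ by (f). In that case $\bar\partial w=0$, so $w$ is a holomorphic lift and $\rho(v)=0$.
\end{proof}

Let $\Sigma\subset\PP(\Omega_X)$ be the set of vertical tangent lines. The projection $\pi$ identifies $\Sigma$ with $X$ and $\xi_X|_\Sigma$ with $\omega_{X/Y}$. For $0\neq v\in T_{Y,y}$ and $F=f^{-1}(y)$, let $R_v\subset\PP(\Omega_X)$ be the ruled surface over $F$ formed by the lines in the rank two bundle $df^{-1}(\C v)\subseteq T_X|_F$.

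\begin{lemma}\label{ruled}
If $\rho(v)\neq 0$, then $\xi_X$ is ample on $R_v$.
\end{lemma}

\begin{proof}
The section $D=\Sigma\cap R_v$ is the zero divisor of $df:\sO_{R_v}(-1)\to \C v\otimes\sO_{R_v}$. Thus $D$ has class $\xi_X|_{R_v}$, and $D^2=\xi_X\cdot D=2g-2>0$. By (a), it remains to see that every other irreducible curve $C\subset R_v$ meets $D$.

A line in $R_v-D$ contains exactly one vector $w$ with $df(w)=v$, so $R_v-D$ is the bundle of affine lines $df^{-1}(v)\to F$. If $C$ misses $D$, then it is finite and flat over $F$. The barycenters of the fibers of $C\to F$, counted with multiplicity, then form a holomorphic section of this bundle: in a local affine fiber coordinate $u$, the section is $\Tr_{C/F}(u)/\deg(C/F)$. This is a holomorphic lift of $v$, contradicting $\rho(v)\neq 0$.
\end{proof}

We now come to the inductive step.

\begin{thm}\label{step}
If $\Omega_Y$ is positive over $V\subseteq Y$, then $\Omega_X$ is positive over $U=f^{-1}(V-B_f)$.
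\end{thm}

\begin{proof}
The differential $df$ sends non-vertical lines to lines, and so defines a map $\PP(\Omega_X)-\Sigma\to\PP(\Omega_Y)$. On each fiber of $\pi$ this is linear projection from a point. As with any such projection, it extends to a morphism $q$ on the blow-up $\sigma$ of its center $\Sigma$,
\[ \PP(\Omega_X)\xleftarrow{\ \sigma\ }\widetilde P=\{(\ell,m)\in\PP(\Omega_X)\times_Y\PP(\Omega_Y) \mid df(\ell)\subseteq m\}\xrightarrow{\ q\ }\PP(\Omega_Y). \]
The fiber of $q$ over $\C v$ is identified with $R_v$ by $\sigma$. The map $df:\ell\to m$ has the exceptional divisor $E=\sigma^{-1}(\Sigma)$ as its zero divisor, so the classes $\xi=\sigma^*\xi_X$ and $\eta=q^*\xi_Y$ satisfy
\[ \xi=\eta+E. \]
(When $\dim Y=1$, the map $\sigma$ is an isomorphism and $E=\Sigma$.) By hypothesis $\eta$ is nef.

Let $Z\subseteq\PP(\Omega_X)$ be a subvariety of dimension $d\geq 1$. If $Z\subseteq\Sigma$, the inequalities we need are given by (\ref{relative}). Otherwise the strict transform $\widetilde Z$ is not contained in $E$, so $E\cdot\widetilde Z$ is an effective cycle. For $d=1$ this gives $\xi_X\cdot Z=\eta\cdot\widetilde Z+E\cdot\widetilde Z\geq 0$. Hence $\xi_X$ is nef, and so is $\xi$.

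For arbitrary $d$, replacing a factor $\xi$ by $\eta$ cannot increase an intersection number on $\widetilde Z$, since (b) gives
\[ \xi^{d-k}\eta^{k}\cdot\widetilde Z-\xi^{d-k-1}\eta^{k+1}\cdot\widetilde Z=\xi^{d-k-1}\eta^{k}\cdot(E\cdot\widetilde Z)\geq 0 \qquad (0\leq k<d). \]
Put $W=q(\widetilde Z)$ and $e=\dim W$, and let $G$ be a general fiber of $\widetilde Z\to W$. It is non-empty of pure dimension $d-e$. Making $e$ replacements and applying the projection formula, we obtain
\[ \xi_X^d\cdot Z\;\geq\;\xi^{d-e}\eta^{e}\cdot\widetilde Z\;=\;(\xi_Y^{e}\cdot W)\,(\xi^{d-e}\cdot G). \]
Suppose that $Z$ has a point over $U$. Then a general point $\C v$ of $W$ lies over $V-B_f$. The first factor on the right is positive by hypothesis. The second is positive by (\ref{ruled}), because $G\subseteq R_v$ and $\rho(v)\neq 0$.
\end{proof}

\subsection{Towers of Smooth Families}

To apply Theorem \ref{step} to a tower, we check that the curves involved have genus at least two. This is well known, and the use of a vanishing theorem for the base curve is as in \cite{Kovacs}.

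\begin{lemma}\label{genus}
In the setting of Theorem \ref{B}, the curve $X^1$ and the fibers of each $f_i$ have genus at least two.
\end{lemma}

\begin{proof}
A family of curves of genus zero has variation zero. So does a family of genus one, because the $j$-invariant is a regular function on the projective base. This settles the fibers.

The set $B_{f_2}$ is finite, so a curve in $X^2$ that misses $U_2$ is a fiber. Hence $\omega_{X^2/X^1}$ is ample by (\ref{relative}) and (a), and $H^1(X^2,T_{X^2/X^1})=0$ by (d). Every vector field on $X^1$ therefore lifts to $X^2$. Its values are then killed by $\rho$, so it vanishes off $B_{f_2}$, and hence everywhere. Thus $H^0(X^1,T_{X^1})=0$, and $X^1$ has genus at least two.
\end{proof}

\begin{thm}\label{tower}
In the setting of Theorem \ref{B}, the bundle $\Omega_{X^n}$ is positive over $U_n$.
\end{thm}

\begin{proof}
By (\ref{genus}), $\Omega_{X^1}$ is an ample line bundle, so it is positive over $U_1=X^1$. Apply (\ref{step}) to $f_2,\dots,f_n$ in turn.
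\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $X=X^n$. By (\ref{tower}), $\xi_X$ is nef. Since $U_n\neq\emptyset$, we may take $Z=\PP(\Omega_X)$ in (\ref{positive}), so $\xi_X$ is big by (c).

Let $\gamma:C\to X$ be a non-constant map from a smooth projective curve whose image $\Gamma$ meets $U_n$. A subvariety $Z\subseteq\pi^{-1}(\Gamma)$ either maps onto $\Gamma$, and so has a point over $U_n$, or lies in a fiber of $\pi$, where $\xi_X$ is the hyperplane class. In both cases $\xi_X^{\dim Z}\cdot Z>0$. By (a), $\xi_X$ is ample on $\pi^{-1}(\Gamma)$. Pulling back by the finite map $\PP(\gamma^*\Omega_X)\to\pi^{-1}(\Gamma)$ shows that $\gamma^*\Omega_X$ is ample.
\end{proof}

\section{Further Positivity Properties of Towers}\label{further}

In this section we record two by-products, which are not needed for Theorem \ref{B}. The first strengthens its conclusion. We write $\mathbb{B}_+$ for the augmented base locus, and recall that a vector bundle is big in the sense of Viehweg when this locus is a proper subset \cite{BKKMSU}.

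\begin{cor}
In the setting of Theorem \ref{B}, we have $\mathbb{B}_+(\Omega_{X^n})\subseteq X^n-U_n$. If all the Kodaira--Spencer maps are injective at every point, then $\Omega_{X^n}$ is ample.
\end{cor}

\begin{proof}
For a nef and big class $\xi$ on a smooth projective variety, Nakamaye's theorem \cite[10.3.5]{L} says that $\mathbb{B}_+(\xi)$ is the union of the subvarieties $Z$ with $\xi^{\dim Z}\cdot Z=0$. Moreover $\mathbb{B}_+(\Omega_{X^n})=\pi(\mathbb{B}_+(\xi_{X^n}))$ by \cite[Proposition 3.2]{BKKMSU}. So the inclusion follows from (\ref{tower}). In the second assertion $U_n=X^n$, and (\ref{tower}) and (a) suffice.
\end{proof}

For $n=2$ the second assertion is Theorem \ref{A}. The inequalities for Schur polynomials, from which bigness is deduced in \cite{J}, also have a short proof.

\begin{cor}
In the setting of Theorem \ref{B}, for every partition $\lambda$ of $n$ the class $s_\lambda(\Omega_{X^n})=\det\bigl(c_{\lambda_i+j-i}(\Omega_{X^n})\bigr)$ has positive degree.
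\end{cor}

\begin{proof}
Let $X^0$ be a point. The tower filters $\Omega_{X^n}$ with the pull-backs of the $\omega_{X^i/X^{i-1}}$ as quotients. Their classes $x_1,\dots,x_n$ are the Chern roots, and they are nef by (\ref{relative}) and (\ref{genus}). By the dual Jacobi--Trudi identity, $s_\lambda(\Omega_{X^n})$ is a sum of monomials in the $x_i$, one for each semistandard tableau of the conjugate shape with entries in $\{1,\dots,n\}$. Each monomial has non-negative degree by (b). A standard tableau contributes $x_1\cdots x_n=\prod_i(2g_i-2)>0$, where $g_i$ is the genus of the fibers of $X^i\to X^{i-1}$.
\end{proof}

\end{document}
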